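# Martingale and analytic dimensions coincide under one-sided heat kernel bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murugan proved that the martingale dimension of a symmetric diffusion equals Cheeger's analytic dimension under two-sided Gaussian heat kernel bounds. We remove the lower bound. On a doubling geodesic space, the Gaussian upper bound alone implies Cheeger's Rademacher theorem, absolute continuity of all energy measures, and equality of the two dimensions. For the pointwise equality, an on-diagonal bound at almost every point suffices, with a constant depending on the point. This is sharp: the equality can fail if the two-sided Gaussian bounds are relaxed by an arbitrarily slowly diverging factor.

## 1. Introduction

Throughout, $(X,d)$ is a proper metric space, $m$ is a Radon measure with full support, and $(\mathcal E,\mathcal F)$ is a strongly local regular Dirichlet form on $L^2(m)$. We write $\Gamma(f,g)$ for the energy measures and $\Gamma(f)=\Gamma(f,f)$, so that $\Gamma(f)(X)=\mathcal E(f,f)$. The transition function is $P_t(x,dy)$, with density $p_t(x,y)$ if one exists. Balls are open, and $V(x,r)=m(B(x,r))$. "Almost everywhere" refers to $m$ unless stated otherwise.

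Let $\operatorname{Lip}f(x)$ and $\operatorname{lip}f(x)$ be the upper and lower limits of $r^{-1}\sup_{B(x,r)}|f-f(x)|$ as $r\to0$. A *chart* of dimension $p\ge0$ consists of a Borel set $U$ and a Lipschitz map $\varphi:X\to\mathbb R^p$ with the following property: for every Lipschitz $f$ and a.e. $x\in U$, exactly one $\xi\in\mathbb R^p$ satisfies $\operatorname{Lip}(f-\xi\cdot\varphi)(x)=0$.

The space is a *Lipschitz differentiability space* (LDS) if countably many charts cover almost all of it. The chart dimension $d_C(x)$ is then well defined a.e., and its essential supremum is the *analytic dimension* [Ch].

Hino's *pointwise index* $p_H(x)$ is the maximal rank of the matrices of densities of energy measures; see §2.1. Its essential supremum with respect to a minimal energy-dominant measure is the *martingale dimension* [Hi, Theorem 3.4].

### Previous results

Murugan [Mu, Theorem 3.2] proved that, under two-sided Gaussian bounds, $X$ is an LDS, $p_H=d_C$ a.e., and the two dimensions agree. This is also the form of the theorem in the recent survey [EM2], and I know of no stronger one. The lower bound supplies the Poincaré inequality, which is needed for all three inputs of the proof:

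- Cheeger's theorem [Ch];
- the comparison of energy with slope, and the density of Lipschitz functions [KZ];
- the absolute continuity of energy measures [KZ, KaM].

Later work treats sub-Gaussian bounds, again in the presence of a Poincaré inequality. There the martingale dimension is finite [EM1] and at most the spectral dimension [CM]. The equality theorem does not extend in that direction, because spaces with two-sided bounds of walk dimension greater than two are not LDS [EM2, Theorem 4.1].

### New results

**Theorem A.** *Suppose that $m$ is doubling and that, for $0<t\le1$ and a.e. $x,y$,*
$$p_t(x,y)\le \frac{C}{V(x,\sqrt t)}\exp\Big(-c\,\frac{d(x,y)^2}{t}\Big).\tag{1.1}$$

1. *$\Gamma(f)\ll m$ for every $f\in\mathcal F$.*
2. *If $d$ is bi-Lipschitz equivalent to a geodesic metric, then $X$ is an LDS.*
3. *Whenever $X$ is an LDS, $p_H=d_C$ a.e., and the martingale and analytic dimensions are equal and finite.*

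Two-sided Gaussian bounds imply that $m$ is doubling and that $d$ is bi-Lipschitz equivalent to the intrinsic metric [Mu, §2.6], which is geodesic [St]. So Theorem A contains Murugan's theorem.

We deduce Theorem A from a result that requires neither a heat kernel nor uniform control of the transition function. Call $r$ *dyadic* if $r=2^{-k}$. Consider the following conditions.

**(L)** There is $\kappa\ge1$ such that every $1$-Lipschitz $f$ lies in $\mathcal F_{\rm loc}$ and satisfies $\Gamma(f)\le\kappa^2m$.

**(D)** For a.e. $x$ and every $\eta\in(0,1)$,
$$\liminf_{r\to0}\ \inf_{y\in B(x,r)}\frac{V(y,\eta r)}{V(x,r)}>0.$$

**(S)** For a.e. $x$ there is $\delta=\delta(x)>0$ such that, for all sufficiently small dyadic $r$ and all Borel sets $A$,
$$m(A)<\delta V(x,r)\quad\Longrightarrow\quad P_{r^2}(x,A)\le1-\delta.\tag{1.2}$$

**(C)** For a.e. $x$ there is $\lambda(x)<\infty$ such that every $y\ne x$ near $x$ lies, together with $x$, in a connected subset of $B(x,\lambda(x)d(x,y))$.

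Conditions (L) and (C) are automatic when $d$ is the intrinsic metric [KZ, St]. Condition (D) holds for doubling measures. It also holds in every LDS, since there $m$ is pointwise doubling and porous sets are null [BS].

The main hypothesis is (S), an infinitesimal version of Doeblin's condition for Markov chains. Given (D), it follows if, at a.e. $x$, **either** of these bounds holds for small $t$:
$$p_{2t}(x,x):=\int p_t(x,y)^2\,m(dy)\le\frac{C(x)}{V(x,\sqrt t)},\tag{1.3}$$
$$P_t(x,dy)\ge\frac{c(x)}{V(x,\sqrt t)}\mathbf 1_{B(x,c(x)\sqrt t)}(y)\,m(dy).\tag{1.4}$$
For (1.3), use Cauchy–Schwarz. For (1.4), bound $P_t(x,X\setminus A)$ from below.

**Theorem B.** *Assume* (L), (D) *and* (S).

1. *If* (C) *holds, then $X$ is an LDS.*
2. *Whenever $X$ is an LDS, $p_H=d_C$ a.e. Consequently, the two dimensions agree if all energy measures are absolutely continuous.*
3. *Suppose that, for a single $\delta>0$, we have $V(x,2r)\le\delta^{-1}V(x,r)$ for all $x$ and $r\le\delta$, and* (1.2) *for a.e. $x$ and all dyadic $r\le\delta$. Then all energy measures are absolutely continuous. If $X$ is also an LDS, its analytic dimension is finite.*

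The constant $C(x)$ in (1.3) cannot be replaced by any diverging function of $t$, even in the presence of an almost matching lower bound.

**Theorem C.** *Let $b\ge2$ be an integer, and let $\omega:(0,1]\to[1,\infty)$ satisfy $\omega(t)\to\infty$ as $t\to0$. There is a strongly local regular Dirichlet form on $L^2(\mathbb R^{b+1},dx)$ such that, for $t\le1$,*
$$c\,t^{-\frac{b+1}2}e^{-C\omega(t)|x-y|^2/t}\le p_t(x,y)\le C\omega(t)\,t^{-\frac{b+1}2}e^{-|x-y|^2/(4t)}.$$
*It satisfies* (L), *its energy measures are absolutely continuous, and its intrinsic metric is bi-Lipschitz equivalent to the Euclidean metric. Its martingale dimension is $2$, whereas the analytic dimension is $b+1$.*

**Scope.** Two copies of $\mathbb R^3$ glued at a point satisfy (1.1) but not the Gaussian lower bound. For a more singular example, Bate and Wald [BW] contract the metric of an $s$-Ahlfors regular Laakso space while preserving Ahlfors regularity. Such a contraction preserves (1.1).

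For $s>2$ they obtain LDS that are purely PI unrectifiable. Theorem A applies to these spaces, although no diffusion on them has two-sided Gaussian bounds. For $1<s<2$ they obtain spaces that are not LDS, so the connectivity assumptions in A(2) and B(1) cannot be omitted. Nor can (L) be omitted: the Sierpiński gasket satisfies (D), (S) and (C), but is not an LDS.

**Method.** Our substitute for the Poincaré inequality says that, on a small ball, a function takes its values near *boundedly many* constants, rather than near one. The growth lemma behind this adapts the argument that Faber–Krahn and Sobolev inequalities force lower volume bounds [Ca, KMR]. Its iteration is in the spirit of [KiM]. Our use of weakly null sequences follows an idea of Bouleau and Hirsch [BH], also used in [EM1]. The idea of deducing $p_H=d_C$ from an energy–slope comparison is Murugan's.

## 2. Preliminaries

In §§2–5 we assume (L), (D) and (S).

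### 2.1. The differential

Functions in $\mathcal F_{\rm loc}$ are taken to be Borel and quasi-continuous. Choose $f_1,f_2,\dots$ with dense span in $\mathcal F$ and $\sum_k\mathcal E(f_k,f_k)<\infty$. Let $\nu_s$ be the part of $\sum_k\Gamma(f_k)$ singular to $m$, and put $\nu=m+\nu_s$. Then $\nu$ dominates all energy measures and charges no set of zero capacity.

Apply the Gram–Schmidt procedure pointwise to the matrix $(d\Gamma(f_k,f_l)/d\nu)_{k,l}$, and extend by linearity and continuity. This gives a bounded linear map $\partial:\mathcal F\to L^2(\nu;\ell^2)$ such that
$$\Gamma(f,g)=\langle\partial f,\partial g\rangle\,\nu .$$

Let $T_x$ be the closed span of the vectors $\partial f_k(x)$. For each $f\in\mathcal F$, we have $\partial f(x)\in T_x$ for $\nu$-a.e. $x$. The restriction of $\nu$ to $\{T_x\ne0\}$ is a minimal energy-dominant measure, and
$$p_H(x)=\dim T_x$$
by [Hi, Proposition 2.10]. This formula extends $p_H$ by zero to the set carrying no energy.

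We use four rules.

**(R1)** The map $\partial$ extends to $\mathcal F_{\rm loc}$ and annihilates constants. Moreover, $\partial f=\partial g$ $\nu$-a.e. on $\{f=g\}$.

**(R2)** Let $f\in\mathcal F_{\rm loc}$, let $h$ be Lipschitz and piecewise $C^1$, and let $\psi$ be Lipschitz with compact support. Then $\psi h(f)\in\mathcal F$, and
$$\partial(\psi h(f))=\psi h'(f)\,\partial f+h(f)\,\partial\psi.$$

**(R3)** If $f$ is Lipschitz, then $\partial f=0$ $\nu_s$-a.e., and $|\partial f|\le\kappa\operatorname{Lip}f$ $m$-a.e.

**(R4)** If $v_r$ is bounded in $\mathcal F$ and $v_r\to0$ in $L^2(m)$, then $\partial v_r\to0$ weakly in $L^2(\nu;\ell^2)$.

Rules (R1) and (R2) restate the usual calculus of energy measures [FOT, §3.2], together with the absolute continuity of $f_*\Gamma(f)$ on $\mathbb R$ [CF, Theorem 4.3.8]. By (L), multiplication by $\psi$ is bounded on $\mathcal F$, so $f$ need not be bounded.

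For (R3), the set $\{\operatorname{Lip}f<a\}$ is a countable union of Borel sets on each of which $f$ is $a$-Lipschitz. Extend these restrictions to $a$-Lipschitz functions on $X$, apply (L) and (R1), and let $a$ range over the positive rationals. Rule (R4) holds because $v_r\to0$ weakly in $\mathcal F$.

### 2.2. Uniform sets and covers

By (D), $\limsup_{r\to0}V(x,2r)/V(x,r)<\infty$ a.e. Hence Lebesgue's differentiation theorem holds for functions and for finite measures [HKST, §3.4]. In particular, for $f\in\mathcal F$,
$$\lim_{r\to0}\frac{\Gamma(f)(B(x,r))}{V(x,r)}=|\partial f(x)|^2\quad\text{for a.e. }x.\tag{2.1}$$

For $n\ge2$, let $S_n$ be the set of $x$ such that, for all dyadic $r\le1/n$, we have $V(x,2r)\le nV(x,r)$ and (1.2) with $\delta=1/n$. By regularity of the measures, it suffices to test (1.2) on finite unions of sets from a countable base. Thus $S_n$ is Borel. The sets $S_n$ increase and cover almost all of $X$.

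Fix $n$. A *scale* is a dyadic number at most $1/(20n)$. The constants $\beta,N,C_i$ below depend only on $n$ and $\kappa$.

Given a compact set $K\subset S_n$ and a scale $r$, the *standard cover* of $K$ is constructed as follows. Take a maximal $r$-separated set $\{x_i\}\subset K$, and put $B_i=B(x_i,r)$. Let $\psi_i:X\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B_i$ and to $0$ outside $2B_i$. The finitely many balls $B_i$ cover $K$, and
$$\sum_i\mathbf 1_{2B_i}\le n^4,\qquad |\partial\psi_i|\le\kappa r^{-1}\mathbf 1_{2B_i}.\tag{2.2}$$
Indeed, the balls $B(x_i,r/2)$ with $y\in2B_i$ are disjoint subsets of $B(y,3r)$. Each has measure at least $n^{-4}V(x_i,8r)\ge n^{-4}V(y,3r)$.

## 3. A substitute for the Poincaré inequality

Fix an integer $j$ with $4^j>2n^2(8\kappa^2+2)$. Put $\beta=n^{-j-2}$, and fix an integer $N>n^2/\beta$.

Let $f\in\mathcal F$. Call a compact interval $I$ *heavy at $(x,s)$* if
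$$m\big(B(x,s)\cap\{f\in I\}\big)\ge\beta V(x,s).$$
Write $I^h$ for the closed $h$-neighbourhood of $I$.

**Lemma 1 (growth).** *Let $x\in S_n$, let $s$ be a scale, and let $h>0$. Suppose that $I$ is heavy at $(x,s/2)$ and that*
$$m(B(x,s/2)\setminus S_n)\le\tfrac12\beta V(x,s/2),\tag{3.1}$$
$$\Gamma(f)\big(B(x,s)\cap\{f\in I^h\setminus I\}\big)\le\beta h^2s^{-2}V(x,s).\tag{3.2}$$
*Then $I^h$ is heavy at $(x,s)$.*

*Proof.* Suppose that $\Omega=B(x,s)\cap\{f\in I^h\}$ has measure less than $\beta V(x,s)$. Put $\tau=2^{-j}s$. For $y\in S_n\cap\Omega$,
$$m(\Omega)<\beta V(y,2s)\le n^{-1}V(y,\tau),$$
and so $P_{\tau^2}(y,\Omega)\le1-1/n$.

Let $u\in\mathcal F$ vanish outside $\Omega$. Symmetry and the inequality $2u(y)u(z)\le u(y)^2+u(z)^2$ give
$$\langle P_{\tau^2}u,u\rangle\le\int u(y)^2P_{\tau^2}(y,\Omega)\,m(dy)\le\|u\|_2^2-\frac1n\int_{S_n}u^2\,dm .$$
By the spectral theorem, $\langle u-P_tu,u\rangle\le t\,\mathcal E(u,u)$. Therefore
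$$\int_{S_n}u^2\,dm\le n4^{-j}s^2\,\mathcal E(u,u).\tag{3.3}$$

Take $u=\psi\cdot(1-\operatorname{dist}(f,I)/h)_+$, where $\psi:X\to[0,1]$ is $2/s$-Lipschitz, equals $1$ on $B(x,s/2)$, and vanishes outside $B(x,s)$. By (R2), (L) and (3.2),
$$\mathcal E(u,u)\le8\kappa^2s^{-2}m(\Omega)+2\beta s^{-2}V(x,s)\le(8\kappa^2+2)\beta s^{-2}V(x,s).$$
Since $I$ is heavy at $(x,s/2)$, (3.1) gives
$$\int_{S_n}u^2\,dm\ge\frac\beta2V(x,s/2)\ge\frac{\beta}{2n}V(x,s).$$
Together with (3.3), these estimates contradict the choice of $j$. ∎

**Lemma 2.** *For each $z\in X$ and each scale $r$, there is a set $\mathcal Q(z,r)\subset\mathbb R$ of at most $N$ points with the following property. It meets every interval that is heavy at $(x,r)$ for some $x\in S_n\cap B(z,r)$.*

*Proof.* Let $\mu$ be the law of $f$ under the normalized restriction of $m$ to $B(z,2r)$. Let $\mathcal Q(z,r)$ consist of the quantiles
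$$\inf\{t:\mu((-\infty,t])\ge l/N\},\qquad1\le l<N.$$
An interval missing these points has $\mu$-measure at most $1/N$. Since $B(x,r)\subset B(z,2r)\subset B(x,4r)$, a heavy interval has $\mu$-measure at least $\beta/n^2>1/N$. ∎

**Proposition 3.** *Let $f\in\mathcal F$ and $G>0$, and put $C_1=1+2\beta^{-1/2}$. Up to a null set, $S_n\cap\{|\partial f|<G\}$ is a countable union of Borel sets $A$ with the following property. For all sufficiently small scales $r$ and all $z\in X$, the set $f(A\cap B(z,r))$ is covered by $N$ closed intervals of length $2C_1Gr$.*

*Proof.* Almost every $x\in S_n\cap\{|\partial f|<G\}$ is a density point of $S_n$, is a Lebesgue point of $f$, and satisfies (2.1). At such a point, (3.1) and (3.2) hold for all small scales $s$ and all $I$, with $h=\beta^{-1/2}Gs$.

Let $r$ be such a small scale. The interval with centre $f(x)$ and radius $Gr$ is heavy at $(x,s)$ for some scale $s<r$, because $x$ is a Lebesgue point. Apply Lemma 1 successively at the scales $2s,4s,\dots,r$. It follows that
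$$[f(x)-C_1Gr,\ f(x)+C_1Gr]\quad\text{is heavy at }(x,r).\tag{3.4}$$

For each $k$, let $A$ consist of the points of $S_n\cap\{|\partial f|<G\}$ at which (3.4) holds for all scales $r\le2^{-k}$. These sets exhaust $S_n\cap\{|\partial f|<G\}$ up to a null set. By Lemma 2, $f(A\cap B(z,r))$ lies within distance $C_1Gr$ of $\mathcal Q(z,r)$. ∎

## 4. Differentiability and the pointwise equality

Let $\mathcal G$ be a countable $\mathbb Q$-vector space of compactly supported Lipschitz functions that is dense among all such functions in the norm of $\mathcal F$. Let $L_x\subset T_x$ be the closure of $\{\partial g(x):g\in\mathcal G\}$. For a.e. $x$ this is a linear subspace. Every Lipschitz $f$ satisfies $\partial f(x)\in L_x$ a.e.

We have not assumed that Lipschitz functions are dense in $\mathcal F$. The next result takes the place of density.

**Proposition 4.** *$T_x=L_x$ for a.e. $x$.*

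*Proof.* Let $f\in\mathcal F$, and let $\zeta(x)$ be the component of $\partial f(x)$ orthogonal to $L_x$. It is measurable, by Gram–Schmidt. Since $n$ and $G$ are arbitrary, it suffices to show that $\zeta=0$ a.e. on each compact subset $K$ of a set $A$ from Proposition 3.

Take the standard cover of $K$ at a small scale $r$. Let $H_i$ be the union of the $N$ intervals covering $f(K\cap B_i)$. Define
$$h_i(t)=\int_0^t\mathbf 1_{H_i}(u)\,du,\qquad v_r=\sum_i\psi_i\,h_i(f).$$
Then $|h_i|\le2NC_1Gr$, and
$$\partial v_r=a_r\,\partial f+\sum_ih_i(f)\,\partial\psi_i,\qquad a_r=\sum_i\psi_i\mathbf 1_{H_i}(f).$$
Here $0\le a_r\le n^4$, and $a_r\ge1$ on $K$.

The functions $v_r$ are supported in a fixed bounded set and tend to zero uniformly. By (2.2) and (R3), they are bounded in $\mathcal F$. Since $\partial\psi_i\perp\zeta$ a.e., (R4) gives
$$\int_K|\zeta|^2\,dm\le\int_Ka_r|\zeta|^2\,dm=\int_K\langle\partial v_r,\zeta\rangle\,dm\longrightarrow0.\qquad∎$$

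**Proposition 5 (energy controls slope).** *Let $f$ be Lipschitz.*

1. *Under* (C), *$\operatorname{Lip}f(x)\le C_2\lambda(x)|\partial f(x)|$ for a.e. $x\in S_n$.*
2. *If $X$ is an LDS, then $\operatorname{Lip}f(x)\le C_2|\partial f(x)|$ for a.e. $x\in S_n$.*

*Proof.* We may assume that $f$ has compact support. Fix a rational $G>0$ and a set $A$ from Proposition 3. Let $x\in A$ be a density point of $A$ at which (D) holds. Then
$$\sup_{y\in B(x,s)}\operatorname{dist}(y,A)=o(s).$$
Indeed, a ball $B(y,\eta s)$ missing $A$ would occupy a fixed proportion of $B(x,2s)$.

Apply Proposition 3 with $z=x$ and the dyadic $r\in[2s,4s)$, and put $C_2=9NC_1$. Since $f$ is Lipschitz, for all small $s$,
$$f(B(x,s))\text{ is covered by $N$ closed intervals of total length at most }C_2Gs.\tag{4.1}$$

(1) A connected subset of $B(x,s)$ is mapped by $f$ onto an interval, whose length is at most $C_2Gs$ by (4.1). Taking $s=\lambda(x)d(x,y)$ gives $\operatorname{Lip}f(x)\le C_2\lambda(x)G$.

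(2) We use Schioppa's theorem that, in an LDS, every Lipschitz function satisfies $\operatorname{Lip}f=\operatorname{lip}f$ a.e. ([Sc]; see also [CKS]). We may therefore assume that
$$M(s):=\sup_{B(x,s)}|f-f(x)|=as+o(s),\qquad a=\operatorname{Lip}f(x).$$
The closure $E_s$ of $\{|f(y)-f(x)|:y\in B(x,s)\}$ contains $M(s')$ for every $s'\le s$. Hence $[0,as]$ lies in an $o(s)$-neighbourhood of $E_s$. By (4.1), $E_s$ is covered by $N$ intervals of total length at most $C_2Gs$. Thus $as\le C_2Gs+o(s)$, and $a\le C_2G$.

In both cases, let $G$ decrease to $|\partial f(x)|$ through the rationals. ∎

For $\Lambda\ge1$, put
$$X_\Lambda=\{x:\operatorname{Lip}g(x)\le\Lambda|\partial g(x)|\text{ for all }g\in\mathcal G\}.$$

**Proposition 6.** *$\dim L_x\le48n^4\kappa\Lambda$ for a.e. $x\in S_n\cap X_\Lambda$.*

*Proof.* Suppose that $\dim L_x\ge p$ on a subset of positive measure. Approximate orthonormal vectors by differentials of elements of the countable set $\mathcal G$. This gives $g=(g_1,\dots,g_p)\in\mathcal G^p$ such that, on a subset of $S_n\cap X_\Lambda$ of positive measure,
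$$\tfrac12|\xi|\le\Big|\sum_k\xi_k\,\partial g_k\Big|\le2|\xi|\qquad(\xi\in\mathbb R^p).\tag{4.2}$$
On this set, $\operatorname{Lip}(\xi\cdot g)\le2\Lambda|\xi|$ for rational $\xi$, and hence for all $\xi$.

Using a finite net of the unit sphere, we find a compact subset $K$ of positive measure and $\rho>0$ such that
$$|g(y)-g(x)|\le3\Lambda\, d(x,y)\qquad(x\in K,\ d(x,y)<\rho).$$

Take the standard cover of $K$ at a scale $r<\rho/2$, and put
$$v_{r,k}=\sum_i\psi_i\,(g_k-g_k(x_i)).$$
On $2B_i$ we have $|g-g(x_i)|\le6\Lambda r$. By (2.2), the functions $v_{r,k}$ therefore satisfy the hypotheses of (R4). By (2.2) and (4.2), a.e. on $K$,
$$
\begin{aligned}
\sum_k\langle\partial v_{r,k},\partial g_k\rangle
&=\Big(\sum_i\psi_i\Big)\sum_k|\partial g_k|^2+\sum_i\Big\langle\partial\psi_i,\sum_k(g_k-g_k(x_i))\,\partial g_k\Big\rangle\\
&\ge p/4-12n^4\kappa\Lambda .
\end{aligned}
$$
The integral of the left side over $K$ tends to zero. Hence $p\le48n^4\kappa\Lambda$. ∎

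**Proof of Theorem B(1) and B(2).** Assume that (C) holds or that $X$ is an LDS. By Proposition 5, the sets $S_n\cap X_\Lambda$, with $n$ and $\Lambda$ integers, cover almost all of $X$. By Propositions 4 and 6, $T_x=L_x$ is finite-dimensional a.e.

For each tuple $g=(g_1,\dots,g_p)$ from $\mathcal G$, including the empty one, let $U_g$ be the set where $\partial g_1(x),\dots,\partial g_p(x)$ form a basis of $T_x$. These countably many sets cover almost all of $X$.

Let $f$ be Lipschitz. Apply (R3) and Proposition 5 to $f-\xi\cdot g$ for all $\xi\in\mathbb Q^p$. For a.e. $x$ there is $C(x)<\infty$, independent of $\xi$, such that
$$\kappa^{-1}\Big|\partial f(x)-\sum_k\xi_k\partial g_k(x)\Big|\le\operatorname{Lip}(f-\xi\cdot g)(x)\le C(x)\Big|\partial f(x)-\sum_k\xi_k\partial g_k(x)\Big|.$$
All three expressions are continuous in $\xi$, so these inequalities hold for every $\xi\in\mathbb R^p$.

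For a.e. $x\in U_g$, the outer expressions vanish for exactly one $\xi$, which depends measurably on $x$. Thus $(U_g,g)$ is a chart, and its dimension is $p=\dim T_x=p_H(x)$. So $X$ is an LDS and $d_C=p_H$ a.e.

If all energy measures are absolutely continuous, then $\nu=m$. Taking essential suprema and using Hino's theorem gives equality of the two dimensions. ∎

## 5. Absence of singular energy

We prove Theorem B(3). Choose $n$ so that $m(X\setminus S_n)=0$ and $V(x,2r)\le nV(x,r)$ for all $x$ and $r\le1/n$. If $X$ is an LDS, Propositions 5(2) and 6 bound its analytic dimension by $48n^4\kappa C_2$.

It remains to prove that $\Gamma(f)\ll m$. The functions with this property form a closed subspace of $\mathcal F$. We may therefore assume that $f$ lies in the domain of the generator $\Delta$. Put
$$w=|\partial f|+|\Delta f|\in L^2(m).$$

**Step 1: energy between levels.** Let $J$ be a finite union of bounded intervals, with total length $|J|$, and let $s$ be a scale. We claim that
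$$\Gamma(f)\big(B(x,s)\cap\{f\in J\}\big)\le\frac{\kappa|J|}{s}\int_{B(x,2s)}w\,dm.\tag{5.1}$$

Let $h(t)=\int_0^t\mathbf 1_J$. Let $\psi:X\to[0,1]$ be $1/s$-Lipschitz, equal to $1$ on $B(x,s)$ and to $0$ outside $B(x,2s)$. Expand $\mathcal E(f,\psi h(f))$ by (R2). Since $\partial\psi=0$ $\nu_s$-a.e.,
$$\int\psi\mathbf 1_J(f)\,d\Gamma(f)=-\int\psi h(f)\,\Delta f\,dm-\int h(f)\langle\partial f,\partial\psi\rangle\,dm .$$
As $|h|\le|J|$, this proves (5.1). Its left side includes the singular energy, while its right side does not.

**Step 2: a Sobolev majorant.** Let $Mw(x)$ be the supremum of the averages of $w$ over balls that contain $x$ and have radius at most $1/(10n)$. By doubling, $Mw\in L^2(m)$. Put $W=1+2Mw$, and consider the open sets $\Omega_k=\{Mw>2^k\}$. For a scale $r$, define
$$\rho_r=r+\sum_{k\ge0}2^k\min\{r,\operatorname{dist}(\cdot,X\setminus\Omega_k)\},$$
where the distance to the empty set is infinite.

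The $k$th summand is $2^k$-Lipschitz and vanishes outside $\Omega_k$. Also $\sum_k2^k\mathbf 1_{\Omega_k}\le2Mw$. By (R1), (R3) and dominated convergence, the series converges locally in $\mathcal F$, and
$$\rho_r\le rW,\quad|\partial\rho_r|\le\kappa W\quad m\text{-a.e.},\qquad\partial\rho_r=0\quad\nu_s\text{-a.e.}\tag{5.2}$$

Let $w_s(x)$ be the average of $w$ over $B(x,2s)$. If $w_s(x)>2^k$, then $B(x,2s)\subset\Omega_k$. Hence
$$1+w_s(x)\le2+\sum_{k\ge0}2^k\,\mathbf 1\{s\le\operatorname{dist}(x,X\setminus\Omega_k)\}.$$
Summing over scales gives
$$\sum_{s\le r}s\,(1+w_s(x))\le4\rho_r(x).\tag{5.3}$$

**Step 3: approximation by finitely many constants.** Condition (3.1) now always holds. By (5.1) with $|J|=2h$, condition (3.2) holds with
$$h=2\kappa n\beta^{-1}s\,(1+w_s(x)).$$

Let $x\in S_n$ be a Lebesgue point of $f$. Start with $[f(x)-r,f(x)+r]$, which is heavy at all sufficiently small scales, and iterate Lemma 1 up to scale $r$. By (5.3), the interval with centre $f(x)$ and radius
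$$D_r(x):=(1+8\kappa n\beta^{-1})\rho_r(x)$$
is heavy at $(x,r)$. Lemma 2 now gives, for each $z$,
$$\min_{q\in\mathcal Q(z,r)}|f-q|\le D_r\quad\text{a.e. on }B(z,r).\tag{5.4}$$
Both sides have quasi-continuous versions, and the ball is open. For these versions, (5.4) holds quasi-everywhere [FOT, Lemma 2.1.4], and hence $\nu_s$-a.e.

**Step 4: conclusion.** Take the standard cover of an arbitrary compact set $K$. The bounds (2.2) still hold, because doubling now holds at every point. Define
$$v_r=\sum_i\psi_i\sum_{q\in\mathcal Q(x_i,r)}\max\{-D_r,\min\{f-q,D_r\}\}.$$

These functions are supported in a fixed bounded set. By (R1), (R2), (2.2) and (5.2),
$$|v_r|\le C_3rW,\qquad|\partial v_r|\le C_3(|\partial f|+W)\qquad m\text{-a.e.}$$
On the other hand, $\partial\psi_i$ and $\partial D_r$ vanish $\nu_s$-a.e. So, $\nu_s$-a.e.,
$$\partial v_r=a_r\,\partial f,\qquad a_r=\sum_i\psi_i\sum_{q\in\mathcal Q(x_i,r)}\mathbf 1\{|f-q|\le D_r\}\le n^4N.$$
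Thus (R4) applies. By (5.4), $a_r\ge1$ $\nu_s$-a.e. on $K$, and therefore
$$\int_K|\partial f|^2\,d\nu_s\le\int_K\langle\partial v_r,\partial f\rangle\,d\nu_s\longrightarrow0 .$$
Hence $\Gamma(f)\ll m$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

Doubling gives (D). The bound (1.1) gives $P_{r^2}(x,A)\le Cm(A)/V(x,r)$, so the uniform hypotheses of Theorem B(3) hold. A metric that is bi-Lipschitz equivalent to a geodesic metric satisfies (C). It remains to check (L).

Summing (1.1) over dyadic annuli gives
$$\int d(x,y)^2p_t(x,y)\,m(dy)\le C't\qquad\text{for a.e. }x.\tag{6.1}$$
Put $k_t=t^{-1}(1-P_t1)\,m$. A strongly local form has zero killing measure, so $k_t(K)\to0$ as $t\to0$ for every compact $K$ [FOT, §4.5].

Let $f$ be $1$-Lipschitz with compact support, and write $\mathcal E^{(t)}(u,v)=t^{-1}\langle u-P_tu,v\rangle$. Then
$$\mathcal E^{(t)}(f,f)=\frac1{2t}\iint(f(x)-f(y))^2p_t(x,y)\,dm\,dm+\int f^2\,dk_t .$$
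By symmetry and (6.1), the first term is at most $C'm(\operatorname{supp}f)$. Hence $f\in\mathcal F$.

For $0\le g\in\mathcal F\cap C_c(X)$,
$$\mathcal E^{(t)}(f,fg)-\tfrac12\mathcal E^{(t)}(f^2,g)=\frac1{2t}\iint g(x)(f(x)-f(y))^2p_t(x,y)\,dm\,dm+\frac12\int gf^2\,dk_t.$$
Letting $t\to0$ gives $\int g\,d\Gamma(f)\le\frac12C'\int g\,dm$, so $\Gamma(f)\le\frac12C'm$.

On any bounded set, a $1$-Lipschitz function agrees with a compactly supported $1$-Lipschitz function. This proves (L), and Theorem A follows from Theorem B. ∎

## 7. Proof of Theorem C

Choose a concave nondecreasing function $\theta:(0,1]\to(0,1]$ with $\theta(0+)=0$ and $\theta(r)\ge\omega(r^2)^{-1/b}$. For example, take the infimum of all majorants of the form $\min\{1,\varepsilon+Lr\}$ with $\varepsilon,L\ge0$. Concavity gives $\theta(\sigma r)\ge\sigma\theta(r)$ for $0<\sigma\le1$. In this section, $c$ and $C$ depend only on $b$.

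**A partition of the line.** We construct a Borel partition $\mathbb R=G_1\cup\dots\cup G_b$ such that
$$|G_j\cap I|\ge c\,\theta(|I|)\,|I|\quad\text{for all $j$ and all intervals $I$ with }0<|I|\le1.\tag{7.1}$$

Choose integers $0=k_0<k_1<\cdots$ with $k_{i+1}>k_i+i+1$ and $\theta(b^{-k_i})\le b^{-i}$. Expand the fractional part of $z\in\mathbb R$ in base $b$. For $i\ge1$, let $E_i$ be the event that digits $k_i+1,\dots,k_i+i$ all vanish. It has probability $b^{-i}$.

If there is a last $i$ for which $E_i$ occurs, put $z$ in $G_j$, where $j-1$ is digit number $k_i+i+1$. Otherwise put $z$ in $G_1$.

Condition on the first $k$ digits, where $k_{i-1}\le k<k_i$. The probability that $E_i$ occurs, that the next digit is $j-1$, and that no later $E_l$ occurs is at least
$$b^{-i-1}\Big(1-\sum_{l>i}b^{-l}\Big)\ge\tfrac12b^{-i-1}\ge\frac{\theta(b^{-k})}{2b^2}.$$
Every interval $I$ with $|I|\le1$ contains a $b$-adic interval of length at least $|I|/(2b)$. This proves (7.1).

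**The form.** Write $x=(x_0,\dots,x_b)$, and let $D_j$ denote the distributional partial derivatives. Define
$$\mathcal E(f,f)=\int\Big(|D_0f|^2+\sum_{j=1}^b\big|D_j(\mathbf 1_{G_j}(x_0)f)\big|^2\Big)\,dx$$
on the space of $f\in L^2$ for which the displayed derivatives lie in $L^2$. This form is closed. Mollification in $x_1,\dots,x_b$ shows that $H^1$, and hence $C_c^\infty$, is dense in its domain. It is therefore a strongly local regular Dirichlet form.

For smooth $f,g$, we have $\Gamma(f,g)=\langle\Pi(x)\nabla f,\nabla g\rangle\,dx$, where $\Pi(x)$ is an orthogonal projection of rank two. Thus all energy measures are absolutely continuous, (L) holds with $\kappa=1$, and $p_H=2$ a.e. By Rademacher's theorem, $d_C=b+1$.

A continuous $f\in\mathcal F_{\rm loc}$ with $\Gamma(f)\le dx$ is $1$-Lipschitz in $x_0$. It is also $1$-Lipschitz in $x_j$ for a.e. $x_0\in G_j$, and hence for every $x_0$, by (7.1) and continuity. So the intrinsic distance lies between $|x-y|$ and $\sqrt{b+1}\,|x-y|$.

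**Occupation times.** Let $\lambda\ge1$, and let $I$ be an interval of length $\lambda^{-1/2}$. For $u\in H^1(\mathbb R)$ and $z,z'\in I$,
$$u(z)^2\le2u(z')^2+2|I|\int_I|u'|^2.$$
Average over $z'\in G_j\cap I$, integrate over $z\in I$, and sum over a tiling of $\mathbb R$. By (7.1),
$$\int|u'|^2+\lambda\int_{G_j}u^2\ge\sigma(\lambda)\int u^2,\qquad\sigma(\lambda):=c\lambda\,\theta(\lambda^{-1/2}).\tag{7.2}$$

Let $\gamma_t(z)=(4\pi t)^{-1/2}e^{-z^2/(4t)}$. Let $A_j$ be the time spent in $G_j$ by the corresponding Brownian bridge from $x_0$ to $y_0$ of duration $t\le1$. This bridge is a bridge from $0$ to $0$ plus an affine function of time. Counting only times in $[t/4,3t/4]$, the Feynman–Kac formula gives
$$\gamma_t(0)\,\mathbb E e^{-\lambda A_j}\le\langle\gamma_{t/4},U\gamma_{t/4}\rangle .$$
Here $U$ is the heat propagator over that time interval, with a potential that at each time is a translate of $\lambda\mathbf 1_{G_j}$.

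Inequality (7.2) holds for every translate, so the usual energy estimate gives $\|U\|_{2\to2}\le e^{-t\sigma(\lambda)/2}$. Also $\|\gamma_{t/4}\|_2^2=\sqrt2\,\gamma_t(0)$. Taking $\lambda=v/t$ with $v\ge1$ and using concavity of $\theta$, we obtain
$$\mathbb E e^{-vA_j/t}\le\sqrt2\exp\big(-c\sqrt v\,\theta(\sqrt t)\big).$$
Multiply by $v^{a-1}$ and integrate, using the trivial bound for $v<1$. For every $a>0$, uniformly in $x_0,y_0$,
$$\mathbb E A_j^{-a}\le C_a\,t^{-a}\theta(\sqrt t)^{-2a}.\tag{7.3}$$

**The heat kernel.** The Fourier transform in $x_1,\dots,x_b$ turns the generator into the family $D_0^2-\sum_j\xi_j^2\mathbf 1_{G_j}$. The Feynman–Kac formula and Fourier inversion give
$$p_t(x,y)=\gamma_t(x_0-y_0)\,\mathbb E\prod_{j=1}^b\gamma_{A_j}(x_j-y_j).$$
Since $A_j\le t$,
$$(4\pi t)^{-1/2}e^{-z^2/(4A_j)}\le\gamma_{A_j}(z)\le(4\pi A_j)^{-1/2}e^{-z^2/(4t)}.$$

Hölder's inequality and (7.3) with $a=b/2$ give the required upper bound with the factor $\theta(\sqrt t)^{-b}$ in place of $\omega(t)$. Jensen's inequality and (7.3) with $a=1$ give the lower bound with $\theta(\sqrt t)^{-2}$ in place of $\omega(t)$. Both factors are at most $\omega(t)$. ∎
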